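\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Short}{Short}
\newcommand{\tab}[2]{\begin{array}{@{}l@{}}#1\\#2\end{array}}

\begin{document}

\title{Schur-Positivity of Short Chords by a Two-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marmor proved that matchings with a given number of unmatched vertices are Schur-positive with respect to short chords, and found their Schur expansion. We give a short proof of this theorem from the definitions: the monomial coefficients on the two sides of the expansion obey the same two-term recurrence, with the same initial values. The proof applies unchanged to any family of matchings closed under inserting and deleting short chords. Marmor's criterion for two-row Schur expansions follows by a dimension count.
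\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\NN=\{0,1,2,\dots\}$ and $[N]=\{1,\dots,N\}$, where $[N]$ is empty for $N\le0$. A \emph{statistic} on a finite set $\A$ is a map $D:\A\to2^{[N-1]}$. Its generating function is
\[
    \Q_D(\A)=\sum_{a\in\A}F_{N,D(a)},
\]
where the $F_{N,S}$ are Gessel's fundamental quasisymmetric functions~\cite{Gessel}, recalled in Section~\ref{sec:prelim}. The set $\A$ is \emph{Schur-positive} with respect to $D$ if $\Q_D(\A)$ is a combination of Schur functions with coefficients in $\NN$.

The search for such sets goes back to Gessel and Reutenauer~\cite{GR}. The classical examples, all with the descent set as statistic, are standard Young tableaux of one shape, Knuth classes of permutations~\cite{Gessel} and conjugacy classes~\cite{GR}. Adin and Roichman~\cite{AR} studied a geometric descent set on matchings. This note concerns a different statistic on matchings, treated by Marmor~\cite{Marmor}.

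\begin{definition}
A \emph{matching} on $[N]$ is a collection of disjoint pairs $(i,j)$ with $1\le i<j\le N$, called \emph{chords}. A vertex that lies in no chord is \emph{unmatched}. We write $\M_N$ for the set of matchings on $[N]$, and $\M_{N,f}$ for those with exactly $f$ unmatched vertices. The set $\M_0=\M_{0,0}$ has one element.
\end{definition}

\begin{definition}
A chord of the form $(i,i+1)$ is \emph{short}, and $\Short(m)$ is the set of all $i$ such that $(i,i+1)$ is a chord of $m$. Let $c_{d,f}$ be the number of matchings in $\M_{d,f}$ that have no short chord.
\end{definition}

For example, the three matchings in $\M_{4,0}$ have $\Short$ equal to $\emptyset$, $\{2\}$ and $\{1,3\}$, and their generating function is $s_4+s_{2,2}$. The general expansion is the main result of~\cite{Marmor}.

\begin{theorem}[Marmor]\label{thm:main}
Let $n,f\in\NN$ and $N=2n+f$. Then
\begin{equation}\label{eq:main}
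    \Q_{\Short}(\M_{N,f})=\sum_{k=0}^{n}c_{N-2k,f}\;s_{N-k,k}.
\end{equation}
In particular, $\M_{N,f}$ is Schur-positive with respect to $\Short$.
\end{theorem}

Marmor gave two proofs, both resting on Gessel's expansion of $s_\lambda$ over standard Young tableaux. The first establishes a general criterion for expansions in two-row Schur functions. It uses a symmetry test for the complementary statistic, followed by inclusion--exclusion or by a triangularity argument. The second reduces a matching to its \emph{core}, encodes the removed chords in a tableau, and inverts this map by means of ballot paths. Related Schur-positivity results have since appeared for Gallai colorings~\cite{Gallai}, set partitions~\cite{BG} and interval orders of matchings~\cite{Chae}. We know of no other proof of Theorem~\ref{thm:main}.

We compare the coefficients of a monomial $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ on the two sides of~\eqref{eq:main}. As functions of the exponents, both satisfy
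\[
    X(a,b,\alpha_3,\dots,\alpha_r)=X(a+b,\alpha_3,\dots,\alpha_r)+X(a-1,b-1,\alpha_3,\dots,\alpha_r).
\]
On the left, the two terms record whether $(a,a+1)$ is a chord. On the right, they record whether a tableau has a $2$ in its second row. The recurrence reduces everything to the coefficient of $x_1^N$, which is $c_{N,f}$ on both sides. Nothing is used beyond the definitions of $F_{N,S}$ and $s_\lambda$.

Two of the operations involved come from~\cite{Marmor}: deleting a short chord, and deleting a first column with entries $1,2$, which is done there for standard tableaux. The tableau recurrence is a form of the classical Clebsch--Gordan rule, and the matchings we count are related to work of Godsil~\cite{Godsil} and of de Sainte-Catherine and Viennot~\cite{SCV}; see Section~\ref{sec:remarks}. Our contribution is the observation that this one recurrence governs both sides of~\eqref{eq:main}, and so proves it.

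Section~\ref{sec:prelim} recalls the two definitions, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:refinements} recovers Marmor's refinement by cores and his criterion. Section~\ref{sec:remarks} discusses the background of the recurrence.

\section{Preliminaries and notation}\label{sec:prelim}

A \emph{weak composition} of $N$ is a sequence $\alpha=(\alpha_1,\dots,\alpha_r)\in\NN^r$, with $r\ge1$, whose sum is $N$. We write $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$. The \emph{segments} of $\alpha$ are the consecutive, possibly empty, intervals of lengths $\alpha_1,\dots,\alpha_r$ into which $\alpha$ cuts $[N]$.

\subsection{Fundamental quasisymmetric functions}
For $S\subseteq[N-1]$,
\[
    F_{N,S}=\sum_{\substack{1\le i_1\le\dots\le i_N\\ i_j<i_{j+1}\text{ for all }j\in S}}x_{i_1}\cdots x_{i_N}.
\]
Only one weakly increasing sequence produces $x^\alpha$, namely the one in which $i_j$ is the index of the segment containing $j$. This gives the following.

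\begin{observation}\label{obs:F}
Let $\alpha$ be a weak composition of $N$. The coefficient of $x^\alpha$ in $F_{N,S}$ is $1$ if $j$ and $j+1$ lie in different segments of $\alpha$ for every $j\in S$, and is $0$ otherwise.
\end{observation}

\subsection{Schur functions}
A \emph{semistandard tableau} of shape $\lambda$ is a filling of the Young diagram of $\lambda$ by positive integers, weakly increasing along rows and strictly increasing down columns. It has \emph{content} $\alpha$ if its entries are $\alpha_1$ ones, $\alpha_2$ twos, and so on. By definition, the coefficient of $x^\alpha$ in $s_\lambda$ is the number of semistandard tableaux of shape $\lambda$ and content $\alpha$ \cite[Section~7.10]{EC2}. We need only the shapes $(N-k,k)$ with $0\le k\le N/2$. Note that $N-2k$ is the difference between the two row lengths.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $f$. For any $N\in\NN$ and any weak composition $\alpha$ of $N$, define:
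\begin{itemize}
    \item $A(\alpha)$, the set of matchings in $\M_{N,f}$ with no short chord inside a segment of $\alpha$;
    \item $B(\alpha)$, the set of pairs $(T,m_0)$ such that, for some $k$, $T$ is a semistandard tableau of shape $(N-k,k)$ and content $\alpha$, and $m_0\in\M_{N-2k,f}$ has no short chord.
\end{itemize}
If $\alpha$ has a negative entry, set $A(\alpha)=B(\alpha)=\emptyset$. By Section~\ref{sec:prelim}, the coefficient of $x^\alpha$ is $|A(\alpha)|$ on the left of~\eqref{eq:main} and $|B(\alpha)|$ on the right. (Pairs with $k>n$ do not occur, since then $N-2k<f$.) So it suffices to show that $|A(\alpha)|=|B(\alpha)|$.

In the next two lemmas, $a,b\in\NN$ and $\gamma$ is a possibly empty finite sequence in $\NN$.

\begin{lemma}\label{lem:A}
$|A(a,b,\gamma)|=|A(a+b,\gamma)|+|A(a-1,b-1,\gamma)|$.
\end{lemma}

\begin{proof}
The matchings in $A(a,b,\gamma)$ in which no short chord joins the first two segments are exactly the elements of $A(a+b,\gamma)$.

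The remaining ones exist only if $a,b\ge1$, and are those containing the chord $(a,a+1)$. Delete this chord with its two vertices, and renumber. This removes the last vertex of the first segment and the first vertex of the second, so it neither creates nor destroys a short chord inside a segment. It is therefore a bijection onto $A(a-1,b-1,\gamma)$, whose inverse reinserts the chord.
\end{proof}

\begin{lemma}\label{lem:B}
$|B(a,b,\gamma)|=|B(a+b,\gamma)|+|B(a-1,b-1,\gamma)|$.
\end{lemma}

\begin{proof}
Consider first the pairs $(T,m_0)\in B(a,b,\gamma)$ in which the second row of $T$ contains no $2$. All the ones and twos then lie in the first row, so subtracting $1$ from every entry larger than $1$ keeps $T$ semistandard. This is a bijection onto $B(a+b,\gamma)$. Its inverse adds $1$ to every entry except the first $a$ entries of the first row.

The remaining pairs exist only if $a,b\ge1$, and are those in which the first column of $T$ consists of $1$ and $2$. Delete this column. The difference between the row lengths does not change, so $m_0$ still has the required size. This is a bijection onto $B(a-1,b-1,\gamma)$. Its inverse puts the column back, which always gives a semistandard tableau because entries of a second row are at least $2$.
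\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove $|A(\alpha)|=|B(\alpha)|$ for $\alpha=(\alpha_1,\dots,\alpha_r)$ of sum $N$ by induction on $N+r$. If $r=1$, there is only one segment, so $|A(\alpha)|=c_{N,f}$. The only semistandard tableau of content $(N)$ is a single row of ones, so $|B(\alpha)|=c_{N,f}$ as well. If $r\ge2$, write $\alpha=(a,b,\gamma)$. The right-hand sides of Lemmas~\ref{lem:A} and~\ref{lem:B} agree term by term, by induction or because both sets are empty.
\end{proof}

For example, take $f=1$ and $\alpha=(2,2,1)$, so that $c_{5,1}=6$ and $c_{3,1}=c_{1,1}=1$. Of the ten matchings in $A(2,2,1)$, seven avoid the chord $(2,3)$ and three contain it. There are five tableaux with at most two rows and content $(2,2,1)$. Two of them have no $2$ in the second row,
\[
    1\,1\,2\,2\,3\;\mapsto\;1\,1\,1\,1\,2,\qquad
    \tab{1\,1\,2\,2}{3}\;\mapsto\;\tab{1\,1\,1\,1}{2},
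\]
and account for $6+1=7$ elements of $B(2,2,1)$. The other three account for one element each:
\[
    \tab{1\,1\,2\,3}{2}\;\mapsto\;1\,2\,3,\qquad
    \tab{1\,1\,2}{2\,3}\;\mapsto\;\tab{1\,2}{3},\qquad
    \tab{1\,1\,3}{2\,2}\;\mapsto\;\tab{1\,3}{2}.
\]

\section{Refinements}\label{sec:refinements}

Nothing in this section is needed for Theorem~\ref{thm:main}. We show that two further results of~\cite{Marmor} come at little extra cost.

\subsection{Families closed under deleting and inserting short chords}

\begin{definition}
A family $\C\subseteq\bigcup_N\M_N$ is \emph{closed} if, whenever $m'$ arises from $m$ by deleting a short chord with its two vertices and renumbering, we have $m\in\C$ if and only if $m'\in\C$. We write $\C_N=\C\cap\M_N$.
\end{definition}

\begin{theorem}\label{thm:closed}
For every closed family $\C$ and every $N\in\NN$,
\[
    \Q_{\Short}(\C_N)=\sum_{k=0}^{\lfloor N/2\rfloor}
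    \bigl|\{m\in\C_{N-2k}\mid\Short(m)=\emptyset\}\bigr|\;s_{N-k,k}.
\]
\end{theorem}

\begin{proof}
Replace $\M_{d,f}$ by $\C_d$, for all $d$, throughout Section~\ref{sec:proof}. The only property of the family used there is that the deletion in Lemma~\ref{lem:A} and its inverse stay within it.
\end{proof}

For example, a short chord crosses no other chord, so the matchings with a given number of unmatched vertices and a given number of crossing pairs of chords form a closed family.

The \emph{core} of a matching~\cite{Marmor} is what remains after short chords are deleted, one at a time, until there are none. It does not depend on the choices. Indeed, two distinct short chords are disjoint and each stays short when the other is deleted, so the two deletions commute and induction on $N$ applies. The matchings with core $m_0$ thus form a closed family, and $m_0$ is its only member without a short chord. Theorem~\ref{thm:closed} gives the following.

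\begin{corollary}[Marmor]
If $m_0\in\M_{N-2k}$ has no short chord, where $k\in\NN$, then the matchings in $\M_N$ with core $m_0$ have generating function $s_{N-k,k}$ with respect to $\Short$.
\end{corollary}

These sets are the Knuth classes of matchings studied in \cite[Section~5]{Marmor}.

\subsection{The criterion for two-row expansions}
A subset of $[N-1]$ is \emph{sparse} if it contains no two consecutive integers. In~\cite{Marmor}, Theorem~\ref{thm:main} is deduced from the criterion below. The implication can also be run in the opposite direction.

\begin{corollary}[Marmor]\label{cor:criterion}
Let $D:\A\to2^{[N-1]}$ be a statistic on a finite set, and let $h=\lfloor N/2\rfloor$. The following are equivalent:
\begin{enumerate}
    \item Every $D(a)$ is sparse, and for sparse $J$ the number of $a\in\A$ with $D(a)\supseteq J$ depends only on $|J|$.
    \item $\Q_D(\A)$ is a linear combination of the functions $s_{N-k,k}$, $0\le k\le h$.
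\end{enumerate}
When they hold, the coefficient of $s_{N-k,k}$ is the number of $a\in\A$ with $D(a)=\{1,3,\dots,2k-1\}$. In particular, $\A$ is Schur-positive.
\end{corollary}

\begin{proof}
We use that the $F_{N,S}$ are linearly independent, as are the $s_\lambda$ \cite[Sections~7.19 and~7.10]{EC2}. A rational combination $G=\sum_Sg_SF_{N,S}$ is determined by the sums $g^J=\sum_{S\supseteq J}g_S$. Let $V$ be the space of all $G$ for which $g^J$ vanishes when $J$ is not sparse and depends only on $|J|$ when $J$ is sparse. Condition~(1) says that $\Q_D(\A)\in V$. Sparse sets have at most $h$ elements, so $\dim V\le h+1$.

For $0\le j\le h$, let $G_j=\Q_{\Short}(\M_{N,N-2j})$. Then $G_j\in V$, because $\Short(m)$ is always sparse, and for sparse $J$ exactly $|\M_{N-2|J|,\,N-2j}|$ of these matchings have $\Short(m)\supseteq J$. Since $c_{f,f}=1$, Theorem~\ref{thm:main} shows that $G_j$ equals $s_{N-j,j}$ plus a combination of the $s_{N-k,k}$ with $k<j$. Hence $G_0,\dots,G_h$ form a basis of the $(h+1)$-dimensional span of the $s_{N-k,k}$. This span must therefore be all of $V$, which proves the equivalence.

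A matching has $\Short(m)=\{1,3,\dots,2k-1\}$ exactly when it consists of $(1,2),\dots,(2k-1,2k)$ followed by a matching with no short chord. So the coefficients of $F_{N,\{1,3,\dots,2k-1\}}$ and of $s_{N-k,k}$ in $G_j$ are both $c_{N-2k,\,N-2j}$. By linearity, these two coefficients agree on all of $V$.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

\subsection{Chebyshev polynomials}
Define the rescaled Chebyshev polynomials of the second kind by $U_{-1}=0$, $U_0=1$ and $U_{d+1}=tU_d-U_{d-1}$. They are the characters of the irreducible representations of $SL_2$, and the Clebsch--Gordan rule can be written as
\[
    U_aU_b=U_{a+b}+U_{a-1}U_{b-1}.
\]
Lemmas~\ref{lem:A} and~\ref{lem:B} are two combinatorial forms of this identity.

Products of the $U_d$ have been used to count matchings before. For $f=0$, the set $A(\alpha)$ consists of the perfect matchings in the complement of a disjoint union of paths. Godsil's formula~\cite{Godsil} expresses its size as the integral of $U_{\alpha_1}\cdots U_{\alpha_r}$ against the standard Gaussian measure. De Sainte-Catherine and Viennot~\cite{SCV} interpreted the integral of the same product against the semicircle measure; it counts the noncrossing members of $A(\alpha)$. Neither result is used above.

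\subsection{More rows}
Lemma~\ref{lem:B} relies on the shape having at most two rows, so that deleting a column $1,2$ just shifts the whole tableau to the left.

\begin{problem}
Find a comparably simple recurrence for semistandard tableaux with at most three rows, and a natural family of diagrams that satisfies it.
\end{problem}

\end{document}
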